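\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\GX}{\mathscr X}
\newcommand{\GY}{\mathscr Y}
\newcommand{\tU}{\widetilde U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{The Utility Stochastic PDE and its Two Flows\\ without Smoothness or Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Karoui and Mrad proved that a three times differentiable solution of the forward utility SPDE, with global bounds on its volatility, is a consistent dynamic utility whose marginal is obtained by composing two stochastic flows. We replace this sufficient condition by an exact characterization. For a continuous utility field that is only $C^1$ in wealth, three properties are equivalent: consistency, the representation by two continuous monotone flows, and being a weak solution of the SPDE with no anomalous dissipation. For It\^o fields the dissipation is explicit, and it vanishes whenever the marginal utility is absolutely continuous.

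The second part concerns the flows. They are homeomorphisms under an Osgood condition, which is sharp. In the $C^2$ case the two optimal SDEs, whose coefficients are merely continuous, have unique global strong solutions without any growth condition. The last section gives examples showing that the remaining conditions are needed.
\end{abstract}

\section*{Introduction}
Forward utilities were introduced by Musiela and Zariphopoulou \cite{MZ1}. They are random utility functions $U(t,x)$ which start from a given function $u$, and for which $U(t,X_t)$ is a supermartingale along every wealth process and a martingale along an optimal one. Following \cite{EM}, we call them consistent. Consider an It\^o market with short rate $r$, risk premium $\eta$ and space $\cR$ of attainable volatilities. A formal use of the It\^o--Ventzel formula leads to the utility SPDE \cite{MZ2,EM}
\begin{equation}\label{HJB}
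dU=\beta\,dt+\gamma\cdot dW,\qquad
\beta=-rxU_x+\frac{\|\gamma_x^{\cR}+\eta U_x\|^2}{2U_{xx}} .
\end{equation}
The main theorem of El Karoui and Mrad \cite[Theorem 4.2]{EM} concerns a solution which is of class $C^3$, is a $\mathcal K^{2,\delta}_{loc}$-semimartingale in the sense of Kunita \cite{Ku}, and satisfies, for all $x$ and some processes $K^1,K^2$ square integrable in time,
\begin{equation}\label{bounds}
\|\gamma^\perp_x\|\le K^1U_x,\qquad \|\gamma^\perp_{xx}\|\le K^2|U_{xx}| .
\end{equation}
It states that the SDEs for the optimal wealth $X$ and the optimal state price density $Y$ have global monotone solutions, that $U$ is consistent, and that
\begin{equation}\label{rep}
U_x\big(t,X_t(x)\big)=Y_t\big(u_x(x)\big).
\end{equation}

This approach has been extended to consumption \cite{EHM} and to L\'evy noise \cite{MM}, for smooth fields. In \cite{EM2,EM3} the utility is recovered under weak regularity from an optimal process which is \emph{assumed} to be increasing in its initial condition. For the backward problem, Mania and Tevzadze \cite{MT} obtain a strictly increasing optimal wealth when the risk aversion is bounded above and below. \v{Z}itkovi\'c \cite{Z} characterizes forward utilities by duality, without reference to flows or to the SPDE. To our knowledge, no earlier result identifies which solutions of \eqref{HJB} are consistent, or produces the flows for a nonsmooth utility.

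We prove the following, in the market model of \cite{EM}.
\begin{itemize}
\item A $C^1$ progressive utility is consistent if and only if \eqref{rep} holds for two continuous monotone flows, if and only if it is a weak solution of \eqref{HJB} whose dissipation vanishes (Theorem \ref{main}). Nothing else is assumed.
\item An It\^o utility with continuous characteristics is consistent if and only if \eqref{HJB} holds almost everywhere and $\beta+rxU_x=0$ on the singular part of $U_{xx}$ (Theorem \ref{ito}).
\item The flows are homeomorphisms when $U_x$ and its inverse have an Osgood modulus of continuity. For every other modulus they can coalesce (Theorem \ref{osgood} and Proposition \ref{coal}).
\item The conclusions of \cite[Theorem 4.2]{EM} hold for $C^2$ fields with $C^1$ volatility, without \eqref{bounds} (Theorem \ref{sde}).
\end{itemize}
Consistency is understood in the local sense allowed by \cite[Remark 3.1]{EM}. This cannot be avoided, even under \eqref{bounds}. Proposition \ref{reverse} gives the exact condition for true martingales.

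Several ideas are borrowed. The first order condition and the change of numeraire are used as in \cite{EM,EM2}, and the recovery of $U$ by Riemann sums is close to \cite{EM3}. The orthogonality of primal and dual increments is a finite difference form of a structure found by Kramkov and S\^irbu \cite{KS}. The passage through the dual problem follows \cite{Z} and uses Mostovyi's duality theorem \cite{Mo}. Our estimate on the conjugate combines Kruzhkov's entropies \cite{Kru} with a commutator argument in the manner of DiPerna and Lions \cite{DL}. The dissipation is modelled on the defect of Duchon and Robert \cite{DR} for the Euler equations.

The paper is organized as follows. Section 1 defines weak solutions and reduces the problem to a martingale market. Section 2 links consistency with monotone flows, and Section 3 links both with the SPDE. The main results are in Section 4 and the examples in Section 5.

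\section{Progressive Utility and Weak Solutions}
\subsection{The investment universe and consistent utilities}
The filtered space $(\Omega,\mathbb F,\P)$ satisfies the usual conditions and $\mathcal F_0$ is trivial. It carries an $n$-dimensional Brownian motion $W$, which need not generate $\mathbb F$. Let $(\cR_t)$ be a progressive family of subspaces of $\mathbb R^n$, with orthogonal projections $\Pi_t$. We write $v^\cR=\Pi_tv$, $v^\perp=v-v^\cR$ and $W^\cR=\int\Pi\,dW$. The processes $r$ and $\eta\in\cR$ are progressive, and $|r|+\|\eta\|^2$ is locally integrable in time.

The class $\GX$ of \emph{wealth processes} consists of the strictly positive processes with
\[
dX_t=X_t\big[r_t\,dt+\kappa_t\cdot(dW_t+\eta_t\,dt)\big],\qquad \kappa_t\in\cR_t .
\]
The class $\GY$ of \emph{state price densities} consists of the strictly positive continuous adapted $Y$ such that $XY$ is a local martingale for every $X\in\GX$.

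\begin{df}[Progressive utility]
A progressive utility is an adapted random field $U$, continuous on $[0,\infty)\times(0,\infty)$, such that each $U(t,\cdot)$ is strictly concave, increasing and $C^1$, with $U(t,0+)=0$, $U_x(t,0+)=\infty$ and $U_x(t,\infty)=0$.
\end{df}

We put $u=U(0,\cdot)$ and
\[
V=U_x,\qquad \tU(t,y)=\max_{x>0}\{U(t,x)-xy\},\qquad I=-\tU_y=V^{-1},\qquad m_t(dx)=-V(t,dx).
\]
By concavity, $V$, $I$ and $\tU$ are jointly continuous. The field $\tU$ is nonnegative and decreasing in $y$. The positive measure $m_t$ has no atoms, but it may be singular.

\begin{df}[Consistency]
$U$ is consistent if $U(\cdot,X)$ is a supermartingale for every $X\in\GX$, and if for each $x>0$ there is $X\in\GX$ with $X_0=x$ such that $U(\cdot,X)$ is a local martingale. Such an $X$ is called optimal.
\end{df}

\paragraph{Three standard facts} We write ucp for convergence in probability, uniformly on compact time intervals.

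(F1) A ucp limit of continuous local supermartingales, or of continuous local martingales, is of the same kind. In the second case the quadratic variation of the difference tends to $0$. Hence covariations converge, and a limit of integrals with respect to $W$ or $W^\cR$ is again such an integral.

(F2) A nonnegative local supermartingale $M$ is a supermartingale, is absorbed at $0$, and satisfies $\P(\sup_tM_t\ge\lambda)\le M_0/\lambda$.

(F3) Suppose that $U(\cdot,S)$ is a supermartingale for all $S\in\GX$. Let $X,X'\in\GX$ start from the same point and be optimal up to a stopping time $\theta$. Then $X=X'$ on $[0,\theta]$. Indeed, on this interval $2U(\cdot,\frac{X+X'}2)-U(\cdot,X)-U(\cdot,X')$ is a nonnegative local supermartingale starting from $0$, and $U$ is strictly concave.

\subsection{Weak solutions of the utility SPDE}
With the feedback $\sigma=-(\gamma_x^\cR+\eta U_x)/U_{xx}$, equation \eqref{HJB} reads
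\[
\beta=-rxV-\tfrac12\|\sigma\|^2m,\qquad \gamma_x^\cR=\sigma m-\eta V .
\]
These identities make sense between measures. Below, $(\cdot,\phi)$ is the pairing with a test function $\phi\in C_c^\infty(0,\infty)$, and $K$ denotes a compact interval of $(0,\infty)$.

\begin{df}[Conservative weak solution]
A progressive utility $U$ is a weak solution of \eqref{HJB} if there is a progressive field $\sigma(t,x)\in\cR_t$, with $\int_0^T\!\int_K\|\sigma\|^2dm_t\,dt<\infty$ a.s.\ for all $T,K$, such that for every test function $\phi$
\begin{gather}
(U_t,\phi)+\int_0^t\big(r_sxV_s+\tfrac12\|\sigma_s\|^2m_s,\phi\big)ds\quad\text{is a local martingale},\label{W1}\\
\big\langle (V,\phi),W^\cR\big\rangle_t=\int_0^t(\sigma_sm_s-\eta_sV_s,\phi)\,ds.\label{W2}
\end{gather}
It is conservative if, for all $T$ and $K$, the dissipation
\begin{equation}\label{D}
D^K_\eps(T)=\frac1\eps\int_0^T\!\!\iint_{K^2}\ind_{\{|z-z'|\le\eps\}}\|\sigma(t,z)-\sigma(t,z')\|^2\,m_t(dz)\,m_t(dz')\,dt
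\end{equation}
tends to $0$ in probability as $\eps\to0$.
\end{df}

\noindent\textbf{Comment.} Equation \eqref{W2} determines $\sigma$ up to null sets of $\P(d\omega)\,dt\,m_t(dx)$. Being conservative is therefore a property of $U$ alone.

\subsection{Change of numeraire}
Let $S>0$ satisfy $dS=S(\alpha\,dt+\kappa\cdot dW)$ with $\kappa\in\cR$, and put $U^S(t,x)=U(t,xS_t)$. By It\^o's formula, $X\mapsto X/S$ and $Y\mapsto YS$ map $\GX$ and $\GY$ onto the corresponding classes of the market
\[
r'=r+\kappa\cdot\eta-\alpha,\qquad \eta'=\eta-\kappa .
\]
Thus consistency is preserved. The next lemma is a weak It\^o--Ventzel formula; compare \cite{Kry}.

\begin{lem}\label{num}
If $U$ is a weak solution, then $U^S$ is a weak solution in the market $(r',\eta')$, with feedback $\sigma^S(t,x)=\sigma(t,xS_t)/S_t-x\kappa_t$. If $U$ is conservative, so is $U^S$.
\end{lem}

\begin{proof}
Write $\beta=-rxV-\frac12\|\sigma\|^2m$, and let $\Gamma_t(\phi)$ be the density of $\langle(U,\phi),W^\cR\rangle$. Fix a test function $\phi_0$ with integral $1$. Every $\phi$ can be written $(\int\phi)\phi_0-\psi'$ with $\psi$ a test function, and \eqref{W2} gives the version
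\[
\Gamma_t(\phi)=\Big(\int\phi\Big)\Gamma_t(\phi_0)+(\sigma_tm_t-\eta_tV_t,\psi).
\]
For $\phi$ supported in $K$ with $\|\phi\|_\infty\le1$, the quantity $|(\beta_t,\phi)|+\|\Gamma_t(\phi)\|^2$ is thus bounded by a locally integrable process independent of $\phi$.

Let $F(z,s)$ be a finite sum of products of test functions. By the product rule, $(U_t,F(\cdot,S_t))$ has drift
\[
(\beta,F)+\alpha S(U,F_s)+\tfrac12\|\kappa\|^2S^2(U,F_{ss})+S\kappa\cdot\Gamma(F_s),
\]
and its covariation with $W^\cR$ has density $\Gamma(F)+S\kappa(U,F_s)$. Any $F\in C_c^\infty((0,\infty)^2)$ is a $C^2$ limit of such sums, with supports in a fixed compact set. By (F1), both formulas hold for this $F$.

After stopping $S$ we may take $F(z,s)=\phi(z/s)/s$, for which $(U_t,F(\cdot,S_t))=(U^S_t,\phi)$. Then $sF_s=-(zF)_z$ and $s^2F_{ss}=(z^2F)_{zz}$, so the drift is
\[
\big(\beta+\alpha zV-\tfrac12\|\kappa\|^2z^2m+z\kappa\cdot(\sigma m-\eta V),F\big)
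=-\big(r'zV+\tfrac12\|\sigma-z\kappa\|^2m,F\big).
\]
For $\phi=-\psi'$, the covariation density is $\big((\sigma-z\kappa)m-\eta'V,\psi(\cdot/S)\big)$. In the variable $x=z/S$ these are \eqref{W1} and \eqref{W2} for $U^S$.

Finally, suppose that $1/C\le S\le C$ on $[0,T]$. Then the dissipation of $U^S$ on $K$ is at most $2C\,D^{K'}_{C\eps}(T)+2C^2\eps\int_0^T\|\kappa\|^2m_t(K')^2dt$, for a larger interval $K'$.
\end{proof}

\paragraph{The martingale market} Let $N\in\GX$ be the wealth process with $N_0=1$ and $\kappa=\eta$. The choice $S=N$ gives $r'=0$ and $\eta'=0$, and the choice $S=1/N$ leads back. All the properties studied below, including \eqref{rep}, are invariant under this transformation. \emph{In the proofs of Sections 2 and 3 we therefore assume $r=0$ and $\eta=0$.} Then $\GX$ is the set of positive processes $x+\int\pi\cdot dW$ with $\pi\in\cR$, and $\GY$ is the set of positive continuous local martingales orthogonal to $W^\cR$.

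\section{Consistent Utilities and Monotone Flows}
\begin{df}[Pair of flows]
A pair of flows consists of jointly continuous random fields $X_t(x)$ and $Y_t(y)$ such that $X(x)\in\GX$, $Y(y)\in\GY$, $X_0(x)=x$ and $Y_0(y)=y$, and such that the maps $X_t$ and $Y_t$ are nondecreasing from $(0,\infty)$ onto $(0,\infty)$.
\end{df}

We write $Z_t(x)=Y_t(u_x(x))$. Given $0<a<b$ and $k\ge1$, let $(x_i)$ be the partition of $[a,b]$ by the multiples of $2^{-k}$, and put
\[
X^i=X(x_i),\qquad Z^i=Z(x_i),\qquad A^i=X^{i+1}-X^i,\qquad B^i=Z^i-Z^{i+1}.
\]
The sum $\Sigma^k=\sum_iA^iB^i$ is a nonnegative local martingale with $\Sigma^k_0\le2^{-k}u_x(a)$. By (F2) and the Borel--Cantelli lemma,
\begin{equation}\label{area}
\sup_{t\ge0}\Sigma^k_t\longrightarrow0\quad\text{a.s.}
\end{equation}
Only $X^i\in\GX$, $Z^i\in\GY$ and $A^i,B^i\ge0$ are used here.

\subsection{From the utility to the flows}
\begin{lem}[Comparison]\label{comp}
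Let $X,X'\in\GX$ be such that $V(\cdot,X)$ and $V(\cdot,X')$ belong to $\GY$. If $X_0\le X_0'$, then $X\le X'$, and the two processes coincide after their first meeting.
\end{lem}
\begin{proof}
The process $(X'-X)\big(V(\cdot,X)-V(\cdot,X')\big)$ is a nonnegative local martingale which vanishes exactly when $X=X'$. Apply (F2).
\end{proof}

\begin{pp}\label{flows}
Let $U$ be consistent. Then $V(\cdot,X)\in\GY$ for every optimal $X$, and there is a pair of flows satisfying \eqref{rep}.
\end{pp}
\begin{proof}
(i) Let $X$ be optimal and $S\in\GX$. For small $h\ne0$, put $\theta_h=\inf\{t:|h|S_t\ge X_t/2\}$. The process $X+hS$ stopped at $\theta_h$ belongs to $\GX$. Hence $h^{-1}[U(\cdot,X+hS)-U(\cdot,X)]$, stopped at $\theta_h$, is a local supermartingale for $h>0$ and a local submartingale for $h<0$. As $h\to0$ we have $\theta_h\to\infty$, and the quotient converges ucp to $SV(\cdot,X)$. By (F1) this limit is a local martingale, so $V(\cdot,X)\in\GY$.

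(ii) For dyadic $x$, choose an optimal $X(x)$ and put $Z(x)=V(\cdot,X(x))$. By Lemma \ref{comp} these families are monotone, so \eqref{area} holds for dyadic $a<b$. Fix $\omega$ and $T$. The values $X_t(x)$, for $t\le T$ and $a\le x\le b$, lie in a compact interval $K$. For each $\eps>0$, the continuous function $(z'-z)(V(t,z)-V(t,z'))$ has a positive minimum on $\{t\le T,\ z,z'\in K,\ z'-z\ge\eps\}$. Thus \eqref{area} forces $\max_i\sup_{t\le T}A^i_t\to0$.

It follows that $X$, and with it $Z$, extends to a jointly continuous monotone field. By (F1), $X(x)\in\GX$ and $Z(x)\in\GY$ for every $x>0$.

(iii) By (F2) and monotonicity, $\sup_tX_t(x)\to0$ as $x\to0$, and $\sup_tZ_t(x)\to0$ as $x\to\infty$, almost surely. Since $Z_t=V(t,X_t)$, the Inada conditions give $Z_t(0+)=\infty$ and $X_t(\infty)=\infty$. So both maps are onto, and we take $Y_t=Z_t\circ u_x^{-1}$.
\end{proof}

\subsection{Reverse engineering problem}
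The converse construction needs neither the smoothness nor the integrability near $0$ assumed in \cite[Theorem 4.3]{EM}.

\begin{pp}\label{reverse}
Let $u$ be a deterministic utility as in Definition 1.1, and let $(X,Y)$ be a pair of flows such that $X_t$ and $Z_t$ always have the same intervals of constancy.

{\rm(i)} {\sc Construction.} There is a unique progressive utility $U$ satisfying \eqref{rep}, and $U(\cdot,X(x))$ is a local martingale for every $x$.

{\rm(ii)} {\sc True martingales.} The processes $U(\cdot,X(x))$, $x>0$, are all martingales if and only if the processes $X(x)Z(x)$, $x>0$, are all martingales.
\end{pp}
\begin{proof}
(i) The relation $V(t,X_t(x))=Z_t(x)$ defines an adapted field $V$, strictly decreasing from $(0,\infty)$ onto itself. It is jointly continuous. Indeed, if $(t_j,X_{t_j}(x_j))\to(t,z)$, then $(x_j)$ stays in a compact set and each of its limit points $x$ satisfies $X_t(x)=z$.

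The integral $J_t(a,b)=\int_{X_t(a)}^{X_t(b)}V(t,z)\,dz$ lies between the local martingales $\sum_iZ^{i+1}A^i$ and $\sum_iZ^iA^i$, whose difference is $\Sigma^k$. By \eqref{area} and (F1), $J(a,b)$ is a nonnegative local martingale starting from $u(b)-u(a)$. Letting $a\to0$ in (F2) gives
\[
\P\Big(\sup_tJ_t(0,b)>\lambda\Big)\le u(b)/\lambda .
\]
Hence $\sup_tJ_t(0,b)\to0$ a.s.\ as $b\to0$. Therefore $U(t,x)=\int_0^xV(t,z)\,dz$ is finite and continuous. Moreover $U(\cdot,X(b))$ is the ucp limit of $J(a,b)$ as $a\to0$, so it is a local martingale.

(ii) A nonnegative local martingale dominated by a martingale is a martingale. Since $X(x)Z(x)\le U(\cdot,X(x))$, the condition is necessary. Conversely, if it holds, each $Z^{i+1}A^i\le Z^{i+1}X^{i+1}$ is a martingale, and
\[
\E\,U(t,X_t(b))\ge\sum_iu_x(x_{i+1})(x_{i+1}-x_i).
\]
Let $k\to\infty$ and $a\to0$. The supermartingale $U(\cdot,X(b))$ then has constant expectation $u(b)$.
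\end{proof}

\section{The Utility SPDE without Smoothness}
\subsection{From the flows to the SPDE}
\begin{pp}\label{toSPDE}
If a progressive utility $U$ satisfies \eqref{rep} for a pair of flows, then it is a conservative weak solution.
\end{pp}
\begin{proof}
Let $\mu_t(dx)=-Z_t(dx)$, so that $B^i_t=\mu_t[x_i,x_{i+1})$. By \eqref{rep}, $m_t$ is the image of $\mu_t$ under $X_t$, and $\mu_t$ does not charge the intervals on which $X_t$ is constant.

Fix $K=[c,d]$, dyadic numbers $a<c$ and $b>d$, and $C>b+u_x(a)$. Let $\tau$ be the first time at which $X_t(a)\ge c$, or $X_t(b)\le d$, or $X_t(b)+Z_t(a)+t\ge C$. The flows are continuous and onto, so $\P(\tau<T)$ can be made arbitrarily small. It is enough to argue on $[0,\tau]$.

\smallskip
(i) {\sc The feedback.} Write $dX^i=\pi^i\cdot dW$. For $x\in[x_i,x_{i+1})$ put $X^{(k)}(x)=X^i$ and $\pi^{(k)}(x)=\pi^i$. Let $\mathbb M$ be the finite measure $\P(d\omega)\ind_{\{t\le\tau\}}dt\,\mu_t(dx)$, with $x$ restricted to $[a,b)$.

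Let $M=M_0+\int\pi\cdot dW$, with $\pi\in\cR$, be bounded on $[0,\tau]$. Since $B^i$ is orthogonal to $M$, the process $B^iM^2-\int B^i\|\pi\|^2dt$ is a local martingale. Hence
\[
\E\int_0^\tau B^i\|\pi\|^2dt\le\E\big[B^i_\tau M_\tau^2\big].
\]
Taking $M=X^i$ and summing gives $\pi^{(k)}\in L^2(\mathbb M)$. For $l>k$, take $M=X^{(l)}(x)-X^{(k)}(x)$ on each cell of the finer partition. Summing gives
\[
\|\pi^{(l)}-\pi^{(k)}\|^2_{L^2(\mathbb M)}\le C\,\E\sup_{a\le x<b}\big|X^{(l)}_\tau(x)-X^{(k)}_\tau(x)\big|^2 ,
\]
which tends to $0$ by continuity of the flow.

Countably many choices of $(K,a,b,C)$ suffice. Along a diagonal subsequence, $\pi^{(k)}$ thus converges to a progressive field $\pi\in\cR$, both $\mathbb M$-a.e.\ and in $L^2(\mathbb M)$, for each of these choices. Put $\sigma(t,z)=\pi_t(\min\{x:X_t(x)=z\})$. Then $\sigma(t,X_t(x))=\pi_t(x)$ for $\mu_t$-a.e.\ $x$, and $\sigma$ has the required integrability.

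\smallskip
(ii) {\sc The equation.} Let $\phi$ be supported in $K$ and put $\Phi(z)=\int\min(z,x)\phi(x)\,dx$. Then $\Phi''=-\phi$, and $\Phi$ is linear on $(0,c]$ and constant on $[d,\infty)$. Since $U(t,x)=\int\min(z,x)\,m_t(dz)$, we have $(U_t,\phi)=\int\Phi(X_t(x))\mu_t(dx)$. So, uniformly on $[0,\tau]$,
\[
(U,\phi)=\Big(\int\phi\Big)\big[U(\cdot,X(a))-X(a)Z(a)\big]+\Phi(d)Z(b)+\lim_k\sum_i\Phi(X^i)B^i .
\]
The first two terms are local martingales, by Proposition \ref{reverse}(i). By It\^o's formula and orthogonality, the sum has drift $-\frac12\sum_i\phi(X^i)\|\pi^i\|^2B^i$. By (i), the time integral of this drift converges ucp to that of $-\frac12(\|\sigma\|^2m,\phi)$. Now (F1) gives \eqref{W1}.

If $\phi=-\psi'$ with $\psi$ supported in $K$, then $\int\phi=0$ and $\Phi'=\psi$. The process $Z(b)$ is orthogonal to $W^\cR$, and the covariation of the sum with $W^\cR$ has density $\sum_i\psi(X^i)\pi^iB^i$. In the limit we get \eqref{W2}.

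\smallskip
(iii) {\sc The dissipation.} Put $f_{ij}=\eps\exp(-|X^i-X^j|/\eps)$ and $Q=\sum_{i,j}f_{ij}B^iB^j$, so that $0\le Q\le\eps C^2$ on $[0,\tau]$. The $X^i$ are ordered, so each $f_{ij}$ is a smooth function of $X^i-X^j$ and no local time appears. The finite variation part of $dQ$ is
\[
\sum_{i,j}f_{ij}\,d\langle B^i,B^j\rangle+\frac1{2\eps}\sum_{i,j}e^{-|X^i-X^j|/\eps}\|\pi^i-\pi^j\|^2B^iB^j\,dt .
\]
The first sum is nonnegative, because $e^{-|z|}$ is a positive definite function. Hence the integral of the second over $[0,\tau]$ has expectation at most $\eps C^2$. Fatou's lemma along the subsequence of (i) gives
\[
\E\,D^K_\eps(\tau)\le2eC^2\eps .\qedhere
\]
\end{proof}

\subsection{From the SPDE to the optimal wealth}
In this subsection $U$ is a conservative weak solution in the martingale market. A measurable feedback does not let us solve the wealth SDE directly, so we go through the conjugate.

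\paragraph{Localization} Consider the continuous adapted processes
\[
\Theta^k_t=\sup_{1/k\le x\le k}\big(U+\tU+V+I+1/I\big)(t,x)+\int_0^t\!\!\int_{1/k}^k\|\sigma\|^2dm_s\,ds .
\]
Choose constants $c_{j,k}>\Theta^k_0$, increasing in $j$, with $\P(\sup_{t\le j}\Theta_t^k\ge c_{j,k})\le2^{-j-k}$. Put
\[
\tau_j=j\wedge\inf_k\inf\{t:\Theta^k_t\ge c_{j,k}\}.
\]
These stopping times increase to $\infty$, and on $[0,\tau_j]$ every $\Theta^k$ is bounded by a constant. Below, $\tau$ is one of the $\tau_j$.

\begin{pp}[Conjugate inequality]\label{dual}
Let $H$ be a positive c\`adl\`ag martingale with $\langle H^c,W^\cR\rangle=0$ on $[0,\tau]$. Then $\E\,\tU(\tau,H_\tau)\ge\tU(0,H_0)$.
\end{pp}
\begin{proof}
(i) {\sc Regularization.} Let $\delta>0$, $Y=H+\delta$, $\Lambda>Y_0$ and $\theta=\tau\wedge\inf\{t:Y_t>\Lambda\}$. Then $\delta\le Y_{t-}\le\Lambda$ on $[0,\theta]$. By the choice of $\tau$, there are constants $0<a<b$ with
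\[
V(t,2a)\ge\Lambda+\delta,\qquad V(t,b/2)\le\delta/2\qquad(t\le\tau).
\]
For $0<h<\delta/2$, let $\Psi$ be smooth and convex, with $\Psi(v)=v^+$ for $|v|\ge h$ and $0\le\Psi(v)-v^+\le h$. Let $\rho$ be a smooth even probability density supported in $[-\frac12,\frac12]$. For $\eps<a$, the superscript $\eps$ denotes convolution in $x$ with $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$. Define
\begin{equation}\label{G}
G_t=U^\eps(t,a)-aY_t+\int_a^b\Psi\big(V^\eps(t,x)-Y_t\big)\,dx .
\end{equation}
With $v^+$ in place of $\Psi$, this would equal $\max_{[a,b]}\{U^\eps(t,x)-xY_t\}$. Also $U^\eps\le U$ by concavity. Therefore
\begin{equation}\label{Gb}
G_t\le\tU(t,Y_t)+bh,\qquad \liminf_{\eps\to0}G_0\ge\tU(0,Y_0).
\end{equation}

(ii) {\sc It\^o's formula at fixed $x$.} Put $\beta^\eps=-\frac12(\|\sigma\|^2m)^\eps$. By \eqref{W1} and \eqref{W2}, $U^\eps(\cdot,a)$ has drift $\beta^\eps(\cdot,a)$, while $V^\eps(\cdot,x)$ has drift $\beta^\eps_x$ and covariation density $(\sigma m)^\eps$ with $W^\cR$. Since $Y^c$ is orthogonal to $W^\cR$,
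\[
d\big\langle V^\eps(\cdot,x)-Y^c\big\rangle\ge\|(\sigma m)^\eps\|^2dt .
\]
The jump terms in It\^o's formula are nonnegative, by convexity of $\Psi$. Hence, with $\Psi'$ and $\Psi''$ evaluated at $V^\eps-Y_-$,
\[
\Psi(V^\eps-Y)-\int_0^\cdot\Big[\Psi'\beta^\eps_x+\tfrac12\Psi''\|(\sigma m)^\eps\|^2\Big]dt
\]
is a local submartingale on $[0,\theta]$. It is bounded there, uniformly in $x\in[a,b]$, so it is a submartingale. Likewise $U^\eps(\cdot,a)-\int\beta^\eps(t,a)\,dt$ is a bounded martingale on $[0,\theta]$.

(iii) {\sc Integration in $x$.} The choice of $a$ and $b$ gives $\Psi'=1$ at $x=a$ and $\Psi'=0$ at $x=b$. As $V^\eps_x=-m^\eps$,
\[
\beta^\eps(t,a)+\int_a^b\Psi'\beta^\eps_x\,dx=\int_a^b\Psi''m^\eps\beta^\eps\,dx .
\]
For any stopping time $\theta'\le\theta$, Fubini's theorem now yields
\begin{equation}\label{EG}
\E\,G_{\theta'}\ge G_0-\frac12\,\E\int_0^{\theta'}\!\!\int_a^b\Psi''\,e^\eps\,dx\,dt,
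\end{equation}
where the commutator $e^\eps$ is
\[
e^\eps=m^\eps(\|\sigma\|^2m)^\eps-\|(\sigma m)^\eps\|^2
=\frac12\iint\rho_\eps(x-z)\rho_\eps(x-z')\|\sigma(z)-\sigma(z')\|^2m(dz)\,m(dz').
\]
With $K=[a/2,2b]$, this gives
\begin{equation}\label{comm}
0\le\int_0^t\!\!\int_a^be^\eps\,dx\,ds\le\tfrac12\|\rho\|_\infty D^K_\eps(t).
\end{equation}

(iv) {\sc Limits.} Take $\theta'=\theta\wedge\inf\{t:D^K_\eps(t)\ge1\}$. Since $U$ is conservative, $\P(\theta'\ne\theta)\to0$ and $\E\,D^K_\eps(\theta')\to0$ as $\eps\to0$. Moreover $0\le\tU(t,Y_t)\le\tU(t,\delta)$ is bounded on $[0,\tau]$. In \eqref{Gb} and \eqref{EG}, let $\eps\to0$, then $h\to0$, then $\Lambda\to\infty$. We obtain
\[
\E\,\tU(\tau,H_\tau)\ge\E\,\tU(\tau,H_\tau+\delta)\ge\tU(0,H_0+\delta).
\]
Finally let $\delta\to0$.
\end{proof}

\paragraph{Duality} We use the following special case of \cite[Theorems 2.3 and 2.4, Example 2.7]{Mo}. Let $M$ be a continuous local martingale on $[0,T]$, and let $\mathscr A$ be the set of nonnegative processes $1+\int\pi\cdot dM$. Let $\mathscr H$ be the set of positive c\`adl\`ag martingales $H$, with $H_0=1$, such that $HX$ is a local martingale for all $X\in\mathscr A$. Let $g(\omega,\cdot)\ge0$ be an $\mathcal F_T$-measurable function which is strictly concave, increasing and $C^1$, and satisfies the Inada conditions. If its conjugate satisfies $\E\,\tilde g(y)<\infty$ for all $y>0$, then
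\begin{equation}\label{mostovyi}
\max_{X\in\mathscr A}\E\,g(xX_T)=\inf_{y>0,\;H\in\mathscr H}\big\{\E\,\tilde g(yH_T)+xy\big\},\qquad x>0,
\end{equation}
and the maximum is attained.

\begin{pp}\label{toCons}
A conservative weak solution is consistent.
\end{pp}
\begin{proof}
Let $S\in\GX$ and apply Lemma \ref{num}, in which $r'=0$. For $\phi\ge0$, the process $(U^S,\phi)$ is a local supermartingale. Let $\phi$ tend to the Dirac mass at $1$. By (F1) and (F2), $U(\cdot,S)$ is a supermartingale.

Fix $x>0$. Apply \eqref{mostovyi} in the filtration stopped at $\tau$, with $M=W^\cR_{\cdot\wedge\tau}$ and $g=U(\tau,\cdot)$. Its hypothesis holds because $\tU(\tau,y)$ is bounded. Every $H\in\mathscr H$ has $\langle H^c,M\rangle=0$. By Proposition \ref{dual}, the right side of \eqref{mostovyi} is at least $\inf_y\{\tU(0,y)+xy\}=u(x)$. So there is a nonnegative process $X=x+\int\pi\cdot dM$ with $\E\,U(\tau,X_\tau)\ge u(x)$.

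For $h>0$ we have $X+h\in\GX$. Letting $h\to0$ shows that $U(\cdot,X)$ is a supermartingale, hence a martingale on $[0,\tau]$. Furthermore
\[
\E\big[U(\tau,h)\ind_{\{X_\tau=0\}}\big]\le\E\big[U(\tau,X_\tau+h)-U(\tau,X_\tau)\big]\le h\,u_x(x).
\]
Divide by $h$ and let $h\to0$. Since $U_x(\tau,0+)=\infty$, we get $X_\tau>0$ a.s., and then $X>0$ by (F2). By (F3), the processes obtained for $\tau_j$ and $\tau_{j+1}$ agree on $[0,\tau_j]$. Together they define an optimal wealth process.
\end{proof}

\section{Marginal Utility, Utility SPDE and Optimal SDEs}
We return to the market with general $r$ and $\eta$.

\subsection{Main result: three equivalent properties}
\begin{theo}[Main theorem]\label{main}
For any progressive utility $U$, the following are equivalent.

{\rm(i)} {\sc Consistency.} $U$ is consistent.

{\rm(ii)} {\sc Flows.} There is a pair of flows $(X,Y)$ with $U_x(t,X_t(x))=Y_t(u_x(x))$.

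{\rm(iii)} {\sc SPDE.} $U$ is a conservative weak solution of \eqref{HJB}.

\noindent In this case the pair is unique, $X(x)$ is the only optimal wealth process starting from $x$, and
\[
U_x(t,z)=Y_t\big(u_x(X_t^{-1}(z))\big)
\]
for any choice of the preimage $X_t^{-1}(z)$.
\end{theo}
\begin{proof}
Propositions \ref{flows}, \ref{toSPDE} and \ref{toCons} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i). If $X'$ is optimal, then $V(\cdot,X')\in\GY$ by Proposition \ref{flows}. Lemma \ref{comp} gives $X'=X(X'_0)$ for any pair as in (ii). This determines $X$, and hence $Y$. The last formula holds because $X_t$ is onto.
\end{proof}

\noindent\textbf{Comment.} Combined with Proposition \ref{reverse}, the theorem parametrizes all consistent utilities. They correspond one to one to the triples $(u,X,Y)$ of that proposition.

\subsection{It\^o progressive utilities}
We call a progressive utility an \emph{It\^o utility} if $dU(t,x)=\beta(t,x)dt+\gamma(t,x)\cdot dW_t$ for each $x$, where the progressive fields $\beta,\gamma$ are continuous in $x$ and $\int_0^T\sup_K(|\beta|+\|\gamma\|^2)\,dt<\infty$ for all $T,K$. Let $U_{xx}$ be the almost everywhere derivative of $U_x$, and let $m^s_t$ be the singular part of $m_t$. In \eqref{HJB}, the numerator is required to vanish where $U_{xx}=0$, and $0/0=0$.

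\begin{theo}\label{ito}
An It\^o utility is consistent if and only if, for almost every $(\omega,t)$, the following two conditions hold.

{\rm(a)} $\gamma^\cR(t,\cdot)$ is locally absolutely continuous, and \eqref{HJB} holds for Lebesgue almost every $x$.

{\rm(b)} $\beta(t,x)+r_txU_x(t,x)=0$ for $m^s_t$-almost every $x$.

\noindent In particular, when $U_x$ is locally absolutely continuous in $x$, consistency is equivalent to {\rm(a)}.
\end{theo}
\begin{proof}
Put $q=-2(\beta+rxV)$. By the stochastic Fubini theorem, $(U,\phi)$ has drift $(\beta,\phi)$ and volatility $(\gamma,\phi)$. Using a countable dense family of test functions, we see that \eqref{W1} and \eqref{W2} mean
\[
\|\sigma\|^2m=q\,dx,\qquad \partial_x\gamma^\cR=\sigma m-\eta V\,dx,\qquad\text{for a.e.\ }(\omega,t).
\]
The first identity forces $\sigma=0$ $m^s$-a.e., and (a) follows. Conversely, assume (a). Put $\sigma=-(\gamma^\cR_x+\eta V)/U_{xx}$ where both derivatives exist, are finite, and $U_{xx}\ne0$, and put $\sigma=0$ elsewhere. Since $m^s$ is carried by $\{U_{xx}=-\infty\}$, both identities hold. Thus (a) is equivalent to being a weak solution.

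Assume (a), and let $p$ be the density of $\sigma m$. Then $\|p\|^2=q|U_{xx}|$, so $p\in L^2(K)$. With $k_\eps=(2\eps)^{-1}\ind_{[-\eps,\eps]}$, expanding the square in \eqref{D} gives
\[
\frac{d}{dt}D^K_\eps=4\int_Kk_\eps*(q\ind_K)\,dm-4\int_Kp\cdot k_\eps*(p\ind_K)\,dx .
\]
Since $q$ is continuous and $m$ has no atoms, this tends to
\[
4\int_Kq\,dm-4\int_K\|p\|^2dx=4\int_Kq\,dm^s .
\]
It is also bounded by $8\,m_t(K)\sup_Kq$, which is integrable in time. Therefore
\[
\lim_{\eps\to0}D^K_\eps(T)=4\int_0^T\!\!\int_Kq\,dm^s_t\,dt\quad\text{a.s.}
\]
As $q\ge0$, the solution is conservative exactly when (b) holds. Apply Theorem \ref{main}.
\end{proof}

\subsection{Strict monotonicity of the flows}
A \emph{modulus} is a continuous, concave, increasing function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$. We say that $U$ has modulus $\varpi$ if almost surely, for all $T$ and $K$, there is a finite random $C$ such that
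\[
|V(t,z)-V(t,z')|+|I(t,z)-I(t,z')|\le C\varpi(|z-z'|),\qquad t\le T,\quad z,z'\in K .
\]

\begin{theo}\label{osgood}
Let $U$ be consistent, with a modulus $\varpi$ satisfying $\int_0^1dh/\varpi(h)=\infty$. Then, almost surely, $X_t$ and $Y_t$ are homeomorphisms of $(0,\infty)$ for all $t$.
\end{theo}
\begin{proof}
The hypothesis is invariant by change of numeraire, so we work in the martingale market. Fix rationals $x<x'$ and put $A=X(x')-X(x)$ and $B=Z(x)-Z(x')$. These are orthogonal nonnegative local martingales with the same zeros. It suffices to show that they never vanish.

Put $a=A\wedge B$, $b=A\vee B$ and $\theta=T\wedge\inf\{t:b_t>C\varpi(a_t)\}$, where $C$ is a large constant. By hypothesis, $\P(\theta<T)\to0$ as $C\to\infty$. For $0<\ell\le1$ define
\[
F^\ell=(\ell-a)^+(\ell-b)=(\ell-A)(\ell-B)-(A-\ell)^+(B-\ell)^+ .
\]
On the right, the first product is a local martingale. The second is a local submartingale, by Tanaka's formula and orthogonality. On $[0,\theta]$ we have $-C\varpi(1)\le F^\ell\le1$, so $F^\ell$ is a supermartingale there.

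Let $\lambda$ be the Stieltjes measure of $-1/\varpi$. For $0<\delta<1$, the process $F=\int_\delta^1F^\ell\,\ell^{-1}\lambda(d\ell)$ is a supermartingale on $[0,\theta]$. From $-\ell b\ind_{\{\ell>a\}}\le F^\ell\le\ell^2\ind_{\{\ell>a\}}$ we get
\[
F_0\le1/\varpi(a_0),\qquad F_\theta\ge-b_\theta/\varpi(a_\theta)\ge-C\quad\text{on }\{a_\theta>0\}.
\]
On $\{a_\theta=0\}$ we have $b_\theta=0$, and so
\[
F_\theta=\int_\delta^1\ell\,\lambda(d\ell)\ge\int_\delta^1\frac{d\ell}{\varpi(\ell)}-\frac1{\varpi(1)} .
\]
The right side tends to $\infty$ as $\delta\to0$. Since $\E F_\theta\le F_0$, it follows that $\P(a_\theta=0)=0$. As $A$ and $B$ are absorbed at $0$, letting $C\to\infty$ and then $T\to\infty$ completes the proof.
\end{proof}

\subsection{Solving the optimal SDEs}
\begin{theo}\label{sde}
Let $U$ be an It\^o utility solving \eqref{HJB}. Assume that $U_{xx}$ exists everywhere, is negative and is continuous in $(t,x)$. Assume that $\gamma$ is $C^1$ in $x$, with $\int_0^T\sup_K\|\gamma_x\|^2dt<\infty$ for all $T,K$. Put
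\[
\sigma^*(t,x)=-\frac{\gamma^\cR_x(t,x)+\eta_tU_x(t,x)}{U_{xx}(t,x)},\qquad
\tilde\sigma^*(t,y)=\gamma_x^\perp\big(t,I(t,y)\big)-\eta_ty .
\]

{\rm(i)} {\sc Optimal processes.} From every positive initial condition, each of the equations
\begin{align}
dX_t&=r_tX_t\,dt+\sigma^*(t,X_t)\cdot(dW_t+\eta_t\,dt),\label{SX}\\
dY_t&=-r_tY_t\,dt+\tilde\sigma^*(t,Y_t)\cdot dW_t\label{SY}
\end{align}
has a unique strong solution, which never reaches $0$ or $\infty$. These solutions form jointly continuous flows of increasing homeomorphisms of $(0,\infty)$.

{\rm(ii)} {\sc Consistency and marginal utility.} $U$ is consistent, its optimal wealth is $X$, and $U_x(t,z)=Y_t\big(u_x(X_t^{-1}(z))\big)$. In particular, $(u,\sigma^*,\tilde\sigma^*)$ determines $U$ within this class.
\end{theo}
\begin{proof}
By Theorem \ref{ito}, $U$ is consistent and its feedback is $\sigma^*$. Theorem \ref{main} provides the flows. They are homeomorphisms by Theorem \ref{osgood}, with $\varpi(h)=h$. It remains to identify them with the solutions of the two SDEs.

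\smallskip
{\sc Wealth equation.} Let $S\in\GX$ have volatility $\kappa$. In Lemma \ref{num}, let the test function tend to the Dirac mass at $1$. By dominated convergence and (F1),
\[
U(t,S_t)-\frac12\int_0^tU_{xx}(s,S_s)\,\|\sigma^*(s,S_s)-S_s\kappa_s\|^2ds
\]
is a local martingale. So $S$ is optimal up to a stopping time if and only if it solves \eqref{SX} up to that time. Hence $X(x)$ is a global solution. Any local solution, continued with $\kappa=0$ after a stopping time at which it is still positive and finite, belongs to $\GX$. By (F3) it coincides with $X(x)$ up to that time.

\smallskip
{\sc Conjugate equation.} For an It\^o utility, the approximation in Lemma \ref{num} also identifies the martingale part of $(U^N,\phi)$. It is $\int(\gamma^N,\phi)\cdot dW$, where
\[
\gamma^N(t,x)=\gamma(t,xN_t)+xN_tV(t,xN_t)\eta_t .
\]
Thus $U^N_{xx}$ and $\gamma^N$ satisfy the stated regularity assumptions, and $Y\mapsto NY$ transforms \eqref{SY} into the same equation for $U^N$. We may therefore assume $r=0$ and $\eta=0$.

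Let $Y\in\GY$, and write $dY=\nu\cdot dW+dL$, with $\nu\in\cR^\perp$ and $L$ orthogonal to $W$. We repeat the computation of Proposition \ref{dual} for this $Y$, stopped before it leaves an interval $[\delta,\Lambda]$. We also stop so that $\langle Y\rangle$ and $\int\sup_K\|\gamma_x\|^2dt$ are bounded. There are no jumps, and the bracket is now known exactly:
\[
d\big\langle V^\eps(\cdot,x)-Y\big\rangle=\big(\|(\sigma m)^\eps\|^2+\|(\gamma_x^\perp)^\eps-\nu\|^2\big)dt+d\langle L\rangle .
\]
So the process $G$ of \eqref{G} is the sum of a martingale and of
\[
\frac12\int_0^t\!\!\int_a^b\Psi''(V^\eps-Y)\,dx\,\Big[\big(\|(\gamma_x^\perp)^\eps-\nu\|^2-e^\eps\big)ds+d\langle L\rangle\Big].
\]
Let $\eps\to0$; the term in $e^\eps$ disappears by \eqref{comm}. Then let $h\to0$. The process $G$ tends uniformly to $\tU(\cdot,Y)$. The measures $\Psi''(V(s,x)-Y_s)\,dx$ have mass at most $\sup_{[a,b]}|U_{xx}|^{-1}$, and they converge weakly to $\tU_{yy}(s,Y_s)$ times the Dirac mass at $I(s,Y_s)$. By dominated convergence and (F1),
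\begin{equation}\label{dualito}
\tU(t,Y_t)-\frac12\int_0^t\tU_{yy}(s,Y_s)\Big[\|\tilde\sigma^*(s,Y_s)-\nu_s\|^2ds+d\langle L\rangle_s\Big]
\end{equation}
is a local martingale.

For $Y=Z(x)$, the process $\tU(\cdot,Y)=U(\cdot,X(x))-X(x)Z(x)$ is itself a local martingale. The integral in \eqref{dualito} then vanishes, so $L=0$ and $Y$ solves \eqref{SY}. Let $Y'$ be another solution up to a stopping time, with the same initial value. By \eqref{dualito}, up to that time
\[
\tU(\cdot,Y)+\tU(\cdot,Y')-2\,\tU\big(\cdot,\tfrac{Y+Y'}2\big)
\]
is a nonnegative local supermartingale starting from $0$. Strict convexity gives $Y'=Y$.
\end{proof}

\noindent\textbf{Comment.} Theorem \ref{sde} contains \cite[Theorem 4.2]{EM}. It requires no third derivative of $U$, no second derivative of $\gamma$, no H\"older continuity, and neither bound in \eqref{bounds}. The coefficients of \eqref{SX} and \eqref{SY} are only continuous in space. Uniqueness and non-explosion come from the concavity of $U$ and the Inada conditions.

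\section{Examples and Sharpness}
Throughout this section $r=0$ and $\eta=0$.

\subsection{A solution of the SPDE which is not consistent}
Take $n=1$, $\cR=\mathbb R$ and $M_t=\exp(W_t-t/2)$. Let $c$ be the distribution function of the natural measure on a self-similar Cantor subset of $[0,1]$, of dimension $\alpha\in(0,1)$. Put
\[
U(t,x)=2\sqrt{xM_t}+\int_0^x(1-c(z))\,dz .
\]
This is an It\^o utility, locally of class $C^{1,\alpha}$ in $x$, with smooth characteristics $\gamma=\sqrt{xM}$ and $\beta=-\frac14\sqrt{xM}$. Off the Cantor set, $U_{xx}=-\frac12x^{-3/2}\sqrt M$ and \eqref{HJB} holds. So $U$ is a weak solution. But $m^s\ne0$ and $\beta<0$, so $U$ is not consistent, by Theorem \ref{ito}. The word ``conservative'' cannot be removed from Theorem \ref{main}, however close $\alpha$ is to $1$.

\subsection{Coalescence of optimal wealths}
\begin{pp}\label{coal}
Let $\varpi$ be a modulus with $\int_0^1dh/\varpi(h)<\infty$. There are a market and a consistent utility with modulus $\varpi$ such that, with positive probability, $X_t$ is constant on $[1,2]$ for all large $t$.
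\end{pp}
\begin{proof}
Multiplying $\varpi$ by a constant, assume $\varpi(h)\ge4h$ on $[0,1]$. Take $n=2$, $\cR=\mathbb R\times\{0\}$ and $h_k=2^{-k}$. We build martingales $A$ and $B$ in stages, starting from $A_0=B_0=1$.

Stage $k\ge1$ begins with $A=B=2h_k$. First $dA=dW^1$, with $B$ frozen, until $A$ leaves $(h_k,\varpi(h_k))$. Next $dB=dW^2$, with $A$ frozen, until $B$ leaves the same interval. After any exit at the upper end, both processes are frozen forever.

Each exit is at the upper end with probability
\[
p_k=\frac{h_k}{\varpi(h_k)-h_k}\le\frac{4h_k}{3\varpi(h_k)}\le\frac13 ,
\]
and $\sum_kp_k<\infty$ by hypothesis. So all stages are completed with positive probability. Their total duration is finite, since it equals $\langle A\rangle_\infty+\langle B\rangle_\infty$ and $A,B$ are bounded. On that event $A$ and $B$ reach $0$ together, and we keep them there. At all times $B\le\varpi(A)$ and $A\le\varpi(B)$.

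Let $u(x)=2\sqrt x$ and $\bar x=(x\vee1)\wedge2$. Put
\[
X_t(x)=x+(A_t-1)(\bar x-1),\qquad Z_t(x)=u_x(x)+(B_t-1)\big(u_x(\bar x)-u_x(2)\big).
\]
These define a pair of flows with the same intervals of constancy. Proposition \ref{reverse} and Theorem \ref{main} give a consistent utility. Its flow $X_t$ is constant on $[1,2]$ as soon as $A_t=0$.

On $[1,1+A_t]$, the slope of $V(t,\cdot)$ is comparable to $-B_t/A_t$. For $h\le A_t$, concavity gives $hB_t/A_t\le h\varpi(A_t)/A_t\le\varpi(h)$. The same argument applies to $I$, with $A$ and $B$ exchanged. On the two remaining pieces, $V$ and $I$ are locally Lipschitz, uniformly in $t$. Hence $U$ has modulus $\varpi$.
\end{proof}

For instance, a modulus equal to $h\log(1/h)$ near $0$ guarantees homeomorphisms, while $h\log^{1+\eps}(1/h)$ does not.

\subsection{A strict local martingale}
Take $n=1$ and $\cR=\mathbb R$, and let $dM=M^2dW$ with $M_0=1$. This inverse Bessel process is a strict local martingale. The field $U(t,x)=2\sqrt{xM_t}$ is smooth, solves \eqref{HJB} and has $\gamma^\perp=0$, so it satisfies \eqref{bounds}. Its flows are $X_t(x)=xM_t$ and $Y_t(y)=y$. Along the only optimal wealth process, $U(t,X_t(x))=2\sqrt x\,M_t$ is not a martingale. Thus the local form of consistency is needed already under the hypotheses of \cite{EM}.

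\paragraph{Conclusion}
For continuous utility fields in an It\^o market, consistency, the two-flow representation and the conservative form of the utility SPDE are the same property. Regularity matters only for reading the equation pointwise and for excluding coalescence. The proofs use continuity in time, strict concavity and the Inada conditions. Markets with jumps, utilities with kinks and utilities unbounded from below are not covered here.

\end{document}
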